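\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\1{{\bf 1}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}

\begin{document}

\title{Recombining Cubature of Polynomial Size\\ for Rough Stochastic Volterra Integral Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the law on path space of a stochastic Volterra integral equation with fractional kernels can be approximated within Wasserstein distance $\e$ by a recombining lattice with $O(\e^{-p})$ nodes. The lattice has positive weights and is computed deterministically in polynomial time. All Hurst parameters in $(0,1)$ are allowed and the coefficients need only be Lipschitz, while the noise in the fractional components is bounded and nondegenerate. Fractional Brownian motion and the rough Bergomi model with imperfect correlation have such lattices as well. If nondegeneracy is dropped, or if the lattice is required to be adapted to the driving noise, we prove that the optimal size is in general $\exp(\Theta(\log^3(1/\e)))$.
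\end{abstract}

\noindent{\bf MSC2020.} 60H20, 65C30, 60G22, 91G60

\medskip
\noindent{\bf Keywords.} Stochastic Volterra integral equations, cubature formula, recombination, rough volatility, Markov chain approximation, Bernoulli factory

\section{Introduction}

Let a stock price and its volatility evolve, under a pricing measure, according to
\begin{equation}\label{model}
dS_t=S_t\sigma_t\,dB_t,\qquad
\sigma_t=\sigma_0+\int_0^t (t-r)^{H-\frac12}\big[V_0(\sigma_r)\,dr+V_1(\sigma_r)\,d\tilde B_r\big],
\end{equation}
where $B$ and $\tilde B$ are Brownian motions with correlation $\rho$. Models of this type go back to Comte-Renault \cite{CR} for $H>\frac12$, and to Gatheral-Jaisson-Rosenbaum \cite{GJR} and Bayer-Friz-Gatheral \cite{BFG} in the rough case $H<\frac12$. For $H=\frac12$ the pair $(S,\sigma)$ is Markov. Options can then be priced without simulation on a recombining tree, at a cost polynomial in the inverse of the accuracy $\e$. For $H\ne\frac12$ the Markov property fails, see Friesen-Gerhold-Wiedermann \cite{FGW}, and the natural state variable is a whole curve, see Viens-Zhang \cite{VZ}. We ask whether a recombining tree of polynomial size exists nevertheless.

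Our starting point is Feng-Zhang \cite{FZ}, who extended the cubature method of Lyons-Victoir \cite{LV} to stochastic Volterra integral equations (SVIEs). Their formula of degree $N$ on $M$ periods has error $O(M^{-(N-1)/2})$. It requires $H>N/2$ and $N+4$ bounded derivatives of the coefficients and of the payoff, and its number of paths is exponential in $M$. They leave open the rough case, and ask whether recombination in the spirit of Litterer-Lyons \cite{LL} is possible for SVIEs, see \cite[Remarks 2.2 and 4.8]{FZ}.

Their Taylor expansion has since been extended to singular kernels by Cuchiero-Hager-Pachschw\"oll-Pelizzari \cite{CHPP}. Weak errors of time discretizations are studied in Gassiat \cite{Gassiat}, Bonesini-Jacquier-Pannier \cite{BJP} and Dai-Yin-Jin \cite{DYJ}; these results do not address the size of the state space. For diffusions, recombining lattices are constructed in Cosentino-Oberhauser-Abate \cite{COA}. The fractional trees of Sottinen \cite{Sottinen} and Horvath-Jacquier-Muguruza-S{\o}jmark \cite{HJMS} do not recombine. Ma-Yang-Cui \cite{MYC} propose a Markov chain method based on a regularized kernel. The closest quantitative results concern multifactor approximations, see Carmona-Coutin \cite{CC}, Abi Jaber-El Euch \cite{AE} and Alfonsi-Kebaier \cite{AK}. Bayer-Breneis \cite{BB} show that $O(\log^2(1/\e))$ factors give accuracy $\e$. A grid on these factors has $\exp(O(\log^3(1/\e)))$ points. We know of no earlier polynomial bound for the law of the path, even for fractional Brownian motion.

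Let $N(\e)$ be the least number of nodes of a recombining lattice which integrates every $1$-Lipschitz functional of the path within $\e$. Our main result, Theorem \ref{thm-main}, is that
\[
N(\e)=O(\e^{-p})
\]
for SVIEs with Lipschitz coefficients, bounded nondegenerate noise in the fractional components, and arbitrary Hurst parameters in $(0,1)$. The lattice is computed deterministically in polynomial time, and hence so are the prices of European, Asian and lookback options. We also determine what happens without nondegeneracy. For the Gaussian pair $X=(\int_0^\cdot(\cdot-r)^{H-1/2}d\tilde B_r,\,B)$ underlying \eqref{model}, with $H\neq\frac12$, Theorem \ref{thm-sharp} gives
\begin{equation}\label{dichotomy}
\log N(\e)\asymp
\begin{cases}\log(1/\e),&|\rho|<1,\\ \log^3(1/\e),&|\rho|=1.\end{cases}
\end{equation}
For lattices adapted to the driving noise, the order is $\log^3(1/\e)$ for every $\rho$. Thus multifactor grids are of optimal order among adapted lattices, and a polynomial lattice has to be built differently.

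The idea is as follows. The past acts on the future through about $\log n$ dyadic time scales, where $n$ is the number of time steps. On each scale this action is of the same order as the fresh noise. We therefore store it very coarsely, with $O(1)$ bits per scale on average, and arrange that the storage errors are \emph{exactly} Gaussian and add up to \emph{exactly} a Brownian motion. This Brownian motion then serves as a part of the driving noise, so the coarse storage causes no error in law. A memory of $O(\log n)$ bits has $n^{O(1)}$ states.

Several ingredients have antecedents. Our storage device is a Gaussian version of the Bernoulli factories of Keane-O'Brien \cite{KO} and Nacu-Peres \cite{NP}, in the reverse martingale form of {\L}atuszy\'nski-Kosmidis-Papaspiliopoulos-Roberts \cite{LKPR}. Drawing in advance the amount of information to be used is the idea of Kalikow \cite{Kalikow}, and exact simulation of continuous variables from discrete messages appears in Li-El Gamal \cite{LE}. The splitting of the kernel into scales is in the tradition of Beylkin-Coifman-Rokhlin \cite{BCR}. We were also guided by a similar gap between general and Gaussian matrix product states, see Verstraete-Cirac \cite{VC} and Franco-Rubio-Cirac \cite{FC}. The order $\log^3(1/\e)$ is known for the entropy of Laplace transforms and the small deviations of related Gaussian processes, see Gao-Li-Wellner \cite{GLW} and Aurzada-Gao-K\"uhn-Li-Shao \cite{AGKLS}. Our lower bound rests on the same phenomenon.

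We state the results and discretize time in \S\ref{sect-main}. The storage device is built in \S\ref{sect-register} and the lattice in \S\ref{sect-lattice}. In \S\ref{sect-model} we prove \eqref{dichotomy} and treat two examples. Four auxiliary proofs are collected in the Appendix.

\section{Recombining lattices and the main results}\label{sect-main}

Let $B$ be a $d$-dimensional Brownian motion and $T>0$. We study the It\^o SVIE
\begin{equation}\label{svie}
X^i_t=x_i+\int_0^tK_i(t-r)\big[V^i_0(X_r)\,dr+V^i(X_r)\,dB_r\big],\qquad i=1,\dots,d_1,
\end{equation}
where $V^i$ is the $i$-th row of a $d_1\times d$ matrix $V$. We always assume:

\medskip
\noindent{\bf (H0)} $K_i(t)=t^{H_i-1/2}/\Gamma(H_i+\frac12)$ with $H_i\in(0,1)$, and $V_0$, $V$ are Lipschitz continuous.

\medskip
\noindent Put $H_*:=\min(H_1,\dots,H_{d_1},\frac12)$. Under (H0), equation \eqref{svie} has a unique continuous strong solution, and its H\"older norm of any order less than $H_*$ has all moments, see \cite[Lemmas 2.4 and 3.1, Theorem 3.3]{ALP}. We call the components in $\cI:=\{i:H_i\ne\frac12\}$ \emph{fractional}, and write $P$ for the orthogonal projection onto these coordinates. Our ellipticity hypothesis is:

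\medskip
\noindent{\bf (HE)} $VV^\top\ge2\kappa^2P$ for some $\kappa>0$, and both $|PV(x)|$ and $|PV_0(x)|/(1+|Px|)$ are bounded.

\begin{rem}
(HE) holds if $V_0,V$ are bounded and $VV^\top$ is uniformly positive definite. It also allows linear mean reversion, and degenerate components with $H_i=\frac12$, such as time. For \eqref{model}, the lower bound in (HE) holds when $|\rho|<1$ and $V_1$ is bounded away from zero.
\end{rem}

Throughout, $C$ denotes constants depending only on $d_1$, the $H_i$, $\kappa$ and $\sup|PV|$. Constants $C_0$ may depend on all the data, and so may the meaning of ``$n$ is large''. We write $\|\cdot\|$ for the uniform norm on $[0,T]$.

\subsection{The main results}

\begin{defn}\label{def-lattice}
A \emph{lattice} with $n\ge2$ steps consists of a Markov chain $(\Xi_k)_{0\le k\le n}$, with $\Xi_k$ in a finite set $E_k$ of \emph{nodes}, and a continuous process $\hat X$ whose restriction to $[t_k,t_{k+1}]$, $t_k:=kT/n$, is a function of $(\Xi_k,\Xi_{k+1})$. Its \emph{size} is $\sum_k|E_k|$.

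We denote by $N(\e)$ the least size of a lattice which can be coupled with $X$ so that $\E\|X-\hat X\|\le\e$. We define $N_{\rm ad}(\e)$ in the same way for \emph{adapted} couplings: $B$ is a Brownian motion for a filtration $(\cF_t)$, $\Xi_k$ is $\cF_{t_k}$-measurable, and the law of $\Xi_{k+1}$ given $\cF_{t_k}$ depends only on $\Xi_k$.
\end{defn}

The law of $\hat X$ is a cubature measure on path space with positive weights. By Kantorovich duality, the condition defining $N(\e)$ says that it integrates all $1$-Lipschitz functionals within $\e$. The cubature trees of \cite{FZ} are lattices in which a node is the entire history.

In complexity statements, an \emph{operation} is an arithmetic operation, comparison or rounding of real numbers, a square root of a $d_1\times d_1$ matrix, or an evaluation of $\exp$, $\log$, $\Gamma$, the normal distribution function, the coefficients or the payoff.

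\begin{thm}\label{thm-main}
Let {\rm(H0)} and {\rm(HE)} hold. For every large $n=2^J$ there is a lattice with $n$ steps and size at most $n^C$, and a coupling such that
\[
\E\|X-\hat X\|^2\le C_0n^{-H_*}.
\]
A deterministic algorithm computes its nodes and transition probabilities in $n^C$ operations. In particular $N(\e)\le C_0\e^{-p}$ for $\e\le 1$, where $p$ depends only on $d_1$, the $H_i$, $\kappa$ and $\sup|PV|$.
\end{thm}

The paths of this lattice are piecewise linear, and each coordinate of $\hat X_{t_k}$ lies in a fixed arithmetic progression of length $n^C$, bounded by $n^C$. Running sums and extrema therefore take polynomially many values. Adjoining them to the nodes and propagating the law of the chain forward, we obtain:

\begin{cor}
Let {\rm(H0)} and {\rm(HE)} hold, and let $G(X)$ be a Lipschitz function of $X_T$, $\int_0^TX_t\,dt$ and the maxima and minima of the $X^i$. Then $\E[G(X)]$ can be computed within $\e$, deterministically, in a number of operations polynomial in $1/\e$.
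\end{cor}

Without (HE) we have a weaker bound. It follows from the multifactor idea as in \cite{BB}; the Appendix contains a short proof covering all $H_i\in(0,1)$.

\begin{prop}\label{prop-quasi}
Under {\rm(H0)}, $N(\e)\le N_{\rm ad}(\e)\le\exp(C_0\log^3(1/\e))$ for $\e\le\frac12$.
\end{prop}

Both bounds have the right order for the following model, where $d=d_1=2$ and $H_2=\frac12$:
\begin{equation}\label{gauss}
X^1_t=\int_0^tK_1(t-r)\,dB^1_r,\qquad X^2_t=\rho B^1_t+\sqrt{1-\rho^2}\,B^2_t .
\end{equation}

\begin{thm}\label{thm-sharp}
Let $X$ be given by \eqref{gauss} with $H_1\in(0,1)\setminus\{\frac12\}$. As $\e\to0$, \eqref{dichotomy} holds, and $\log N_{\rm ad}(\e)\asymp\log^3(1/\e)$ for every $\rho\in[-1,1]$.
\end{thm}

\subsection{The time discretization}

We first set aside a part of the noise. The three results of this subsection are proved in the Appendix.

\begin{lem}\label{lem-split}
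Under {\rm(H0)} and {\rm(HE)}, $\tilde V:=(VV^\top-\kappa^2P)^{1/2}$ is Lipschitz. The law of $X$ is unchanged if $V\,dB$ in \eqref{svie} is replaced by $\tilde V\,dB+\kappa P\,dB'$, where $B,B'$ are independent $d_1$-dimensional Brownian motions.
\end{lem}

Let $n=2^J$ and $h=T/n$. We use the convolution weights of Lubich \cite{Lubich},
\[
\sum_{k\ge0}\beta^i_kz^k=(1-z)^{-H_i-\frac12},\qquad \beta^i_k:=0\ \text{ for }k<0.
\]
Omitting the index $i$, Stirling's formula gives, for $k\ge1$,
\begin{equation}\label{beta}
0<\beta_k\le Ck^{H-\frac12},\qquad |\beta_k-\beta_{k-1}|+|\beta_k-K(k)|\le Ck^{H-\frac32}.
\end{equation}

\begin{defn}\label{def-scheme}
Let $(\cG_k)$ be a filtration. Let $\eta_1,\dots,\eta_n$ be independent, $\cG_0$-measurable standard normal vectors. Let each $\xi_k$ be a $\cG_k$-measurable standard normal vector independent of $\cG_{k-1}$. A \emph{scheme} is an adapted sequence $(U_k)$, with $U_k=0$ for $k\le0$, such that
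\begin{equation}\label{scheme}
\begin{gathered}
U^i_k=\sum_{r=1}^k\beta^i_{k-r}\zeta^i_r+e^i_k,\qquad|e^i_k|\le1,\qquad\text{where}\\
\bar X^i_k:=x_i+h^{H_i}U^i_k,\qquad
\zeta_r:=\sqrt h\,V_0(\bar X_{r-1})+\tilde V(\bar X_{r-1})\xi_r+\kappa P\eta_r .
\end{gathered}
\end{equation}
We write $\bar X$ for the path which linearly interpolates the values $\bar X_k$ at the times $t_k$.
\end{defn}

\begin{prop}\label{prop-conv}
Let {\rm(H0)} and {\rm(HE)} hold. Complete the increments $\sqrt h\,\xi_k$ and $\sqrt h\,\eta_k$ of a scheme to Brownian motions $B,B'$ by independent bridges, and let $X$ be the corresponding solution in Lemma \ref{lem-split}. Then, for each $q\ge2$,
\[
\big(\E\|X-\bar X\|^q\big)^{1/q}\le C_0(q)\,n^{-H_*/2}.
\]
The same holds under {\rm(H0)} alone, with $\kappa=0$ and $\tilde V=V$.
\end{prop}

For a fractional component of a scheme, define its oscillation at scale $j$ by
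\[
o_j(k):=2^{-jH}\max\big\{|U_s-U_k|:\ k-34\cdot2^j\le s\le k\big\},\qquad 0\le j\le J.
\]
The next estimate says that the average of $o_j(k)$ over the scales is bounded, at all times simultaneously.

\begin{prop}\label{prop-osc}
Under {\rm(H0)} and {\rm(HE)}, every scheme satisfies, for large $n$,
\[
\P\Big(\max_{k\le n}\sum_{j=0}^Jo_j(k)>C\log n\Big)\le n^{-2}.
\]
\end{prop}

\section{Gaussian registers}\label{sect-register}

A \emph{register} of range $\theta>0$ and length $L\ge1$ receives inputs $u_1,\dots,u_L\in[-\theta,\theta]$, one at a time, and is then read once. Its output will be exactly normal, with mean $\bar u:=L^{-1}\sum_su_s$ and variance $1$. In between it holds only three integers, and for small $\theta$ it is usually empty.

For $i\ge1$ put $\nu_i:=1-2^{1-i}\theta^2$ and
\[
\varphi_i(y):=\frac{e^{-y^2/(2\nu_i)}}{\sqrt{2\pi}}\ \text{ if }\nu_i>0,\qquad\varphi_i:=0\ \text{ otherwise},\qquad
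\varphi_0(y):=\varphi_1(|y|+\theta).
\]
The masses $\mu_i:=\int\varphi_i$ increase to $1$. We have $\mu_i=(\nu_i^+)^{1/2}$ for $i\ge1$, and $\mu_0\ge\mu_1-\theta$.

Let $\omega_1,\omega_2,\dots$ be i.i.d.\ coins with values $\pm\theta$ and mean $\bar u$. For $i\ge1$ let $\bar\omega_i$ be the average of the first $2^i$ coins, and put $\bar\omega_0:=0$. Define $q_0(y\,|\,0):=\varphi_0(y)$ and
\begin{equation}\label{qi}
q_i(y\,|\,\bar\omega_i):=\varphi_i(y-\bar\omega_i)-\E\big[\varphi_{i-1}(y-\bar\omega_{i-1})\,\big|\,\bar\omega_i\big],\qquad i\ge1 .
\end{equation}
The conditional expectation is a finite sum with hypergeometric weights. In particular, the functions $q_i$ do not depend on $\bar u$.

\begin{lem}\label{lem-q}
We have $q_i\ge0$ and $\int q_i(y\,|\,\bar\omega_i)\,dy=\mu_i-\mu_{i-1}$, where $\mu_{-1}:=0$. Moreover,
\[
\sum_{i\ge0}\E\big[q_i(y\,|\,\bar\omega_i)\big]=\frac1{\sqrt{2\pi}}e^{-(y-\bar u)^2/2}.
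\]
\end{lem}

\begin{proof}
Since $|\bar\omega_1|\le\theta$, we have $q_1\ge0$. Let $i\ge2$; we may assume $\nu_{i-1}>0$. Put
\[
Z:=\bar\omega_{i-1}-\bar\omega_i=2^{-i}\sum_{r=1}^{2^{i-1}}(\omega_r-\omega_{r+2^{i-1}}).
\]
Given the unordered pairs $\{\omega_r,\omega_{r+2^{i-1}}\}$, which determine $\bar\omega_i$, the variable $Z$ is a sum of $2^{i-1}$ independent symmetric terms bounded by $2^{1-i}\theta$. Hence
\[
\E[e^{\lambda Z}\,|\,\bar\omega_i]\le e^{\lambda^22^{-i}\theta^2}=e^{\lambda^2(\nu_i-\nu_{i-1})/2}.
\]
For all real $w$ and $\lambda$ we have $-(w-Z)^2/(2\nu_{i-1})\le-\lambda(w-Z)+\lambda^2\nu_{i-1}/2$. Taking $w=y-\bar\omega_i$ and $\lambda=w/\nu_i$ gives $\E[\varphi_{i-1}(w-Z)\,|\,\bar\omega_i]\le\varphi_i(w)$, that is, $q_i\ge0$.

The integrals follow from \eqref{qi}. The series telescopes to $\lim_i\E[\varphi_i(y-\bar\omega_i)]$, which is the stated density by the law of large numbers and bounded convergence.
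\end{proof}

The register works as follows. When it is created, a \emph{depth} $D$ is drawn with $\P(D\le i)=\mu_i$. It is given $2^D$ coins if $D\ge1$, and none if $D=0$. When $u_s$ arrives, each coin not yet tossed is tossed with probability $1/(L-s+1)$, and then shows $+\theta$ with probability $\frac12(1+u_s/\theta)$. The \emph{content} of the register consists of $D$, the number of untossed coins, and the number of coins showing $+\theta$. After the last input the content determines $\bar\omega_D$, and the \emph{output} is drawn from the density $q_D(\cdot\,|\,\bar\omega_D)/(\mu_D-\mu_{D-1})$. We assign to a content the \emph{cost}
\[
\ell:=\1_{\{D\ge1\}}\big(3D+\log^+(1/\theta)\big).
\]

\begin{prop}\label{prop-register}
For any fixed inputs, the output has law $\mathcal N(\bar u,1)$. Moreover, with a universal constant $C$,
\begin{equation}\label{cost}
\sum_{\text{\rm contents}}e^{-\ell}\le\exp(\theta^{3/4}),\qquad \E\big[e^{\ell/10}\big]\le\exp(C\theta^{3/4}).
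\end{equation}
\end{prop}

\begin{proof}
The coins are tossed at independent times, uniform on $\{1,\dots,L\}$. Given $D$, they are thus i.i.d.\ with mean $\bar u$, and Lemma \ref{lem-q} gives the law of the output.

There is one content of depth $0$, and there are at most $(2^i+1)^2\le9^i$ contents of depth $i\ge1$. Since $\sum_{i\ge1}(9e^{-3})^i<1$, the sum in \eqref{cost} is at most $1+\min(\theta,1)$.

For $i\ge1$ we have $1-\mu_i\le\min(1,2^{1-i}\theta^2)\le2^{(1-i)/2}\theta$. Also $1-\mu_0\le2\theta$. Thus $\P(D\ge i)\le3\theta2^{-i/2}$ for all $i\ge1$. As $e^{3/10}<\sqrt2$, we get $\E[e^{\ell/10}]\le1+C\max(\theta,\theta^{9/10})$, which implies the second bound.
\end{proof}

\section{The lattice of polynomial size}\label{sect-lattice}

In this section we prove Theorem \ref{thm-main}. We describe a randomized algorithm which produces a scheme, and show that its memory stays in a set of $n^C$ states with high probability. These states will be the nodes. In \S\ref{sect-levy} and \S\ref{sect-memory} we fix a fractional component and omit its index.

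\subsection{A L\'evy construction with overshoot}\label{sect-levy}

L\'evy's midpoint construction must remember the right endpoints of its intervals exactly. In the following variant, a stored value is used only after fresh noise has been added to it.

A \emph{vertex} is a pair $v=(l,a)$ with $-1\le l\le J$ and $a\in\{0,\dots,n-1\}\cap2^l\Z$. It has level $l$, birth time $a$ and target $\tau_v:=a+2^{l+1}$. There are fewer than $3n$ vertices. For $0\le k<n$ put $v_l(k):=(l,2^l\lfloor2^{-l}k\rfloor)$. If $l<J$, the parent of $v$ is $v':=v_{l+1}(a)$, and we set
\[
p_v:=\frac{\tau_v-a}{\tau_{v'}-a}\in\Big\{\frac12,\frac23\Big\}.
\]
For the root $(J,0)$ we set $p_v:=0$ and omit all terms involving a parent. In both cases put $s_v^2:=(1-p_v)2^{l+1}\ge2^{l-1}$.

We order the vertices by increasing birth time, and for equal birth times by decreasing level. Given numbers $(g_v)$, put $W(0):=0$ and define in this order
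\begin{equation}\label{levy}
W_v:=(1-p_v)W(a)+p_vW_{v'}+s_vg_v,\qquad W(a+1):=W_{(-1,a)} .
\end{equation}

\begin{lem}\label{lem-levy}
Let the $g_v$ be i.i.d.\ standard normal. For each $k<n$, the list
\[
W(0),\dots,W(k),\ W_{v_{-1}(k)},\dots,W_{v_J(k)}
\]
has the law of a Brownian motion at the increasing times $0,\dots,k,\tau_{v_{-1}(k)},\dots,\tau_{v_J(k)}$. In particular, $(W(k))_{k\le n}$ is a standard Gaussian random walk.
\end{lem}

\begin{proof}
The root has the correct variance $2n$. To pass from $k-1$ to $k$, we rename $W_{v_{-1}(k-1)}$ as $W(k)$ and delete the vertices of the levels $l\ge0$ for which $2^l$ divides $k$. Then we insert the vertices born at $k$, by decreasing level; for $k=0$ only the insertions take place. When $v$ is inserted, $k$ and $\tau_{v'}$ are adjacent times of the list, $\tau_v$ lies between them, and \eqref{levy} is the Brownian bridge formula. Each of these steps preserves the Brownian law.
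\end{proof}

\subsection{The decomposition of the memory}\label{sect-memory}

Let $\Lambda(u):=\Gamma(u+\frac32-H)/\big(\Gamma(\frac32-H)\Gamma(u+1)\big)$, so that $\sum_{u\ge0}\Lambda(u)z^u=(1-z)^{H-3/2}$. Write $\Delta U_s:=U_s-U_{s-1}$. Multiplying generating functions, we see that
\begin{equation}\label{invert}
U_k=\sum_{r=1}^k\beta_{k-r}\zeta_r\ \text{ for all }k
\quad\Longleftrightarrow\quad
\sum_{s=1}^k\Lambda(k-s)\Delta U_s=\sum_{r=1}^k\zeta_r\ \text{ for all }k .
\end{equation}
We work with the second form, because there an error in the memory term is directly a perturbation of the driving noise.

By Stirling's formula in a sector and Cauchy's estimates, $|\Lambda^{(r)}(u)|\le Cu^{1/2-H-r}$ for $u\ge1$ and $r\le3$. Fix a piecewise polynomial $\chi\in C^3(\R)$, equal to $1$ on $(-\infty,8]$ and to $0$ on $[16,\infty)$. For $0\le j\le J$ put
\[
\Lambda_j(u):=\big[\chi(2^{-j-1}u)-\chi(2^{-j}u)\big]\Lambda(u),\qquad\lambda_j(u):=\Lambda_j(u)-\Lambda_j(u-1),
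\]
with $\Lambda_j=0$ on $(-\infty,0]$. Then $\Lambda=\chi\Lambda+\sum_j\Lambda_j$ on $[0,n]$, and
\begin{equation}\label{lambda}
{\rm supp}\,\lambda_j\subset[8\cdot2^j,33\cdot2^j],\qquad\sum_{u\in\Z}\lambda_j(u)=0,\qquad
|\lambda_j^{(r)}|\le C2^{-j(\frac12+H+r)},\quad r\le2 .
\end{equation}
For integer $t$ put $F_j(t):=\sum_s\lambda_j(t-s)U_s$. Summation by parts gives
\begin{equation}\label{split}
\sum_{s=1}^k\Lambda(k-s)\Delta U_s=\Delta U_k+\sum_{u=1}^{15}(\chi\Lambda)(u)\Delta U_{k-u}+\sum_{j=0}^JF_j(k).
\end{equation}

The algorithm will compute neither $W$ nor the $F_j$, but only the combinations
\begin{equation}\label{Mcirc}
M^\circ_v:=\kappa W_v-\sum_{j=\max(l,0)}^JF_j(\tau_v),\qquad M^\circ(k):=\kappa W(k)-\sum_{j=0}^JF_j(k).
\end{equation}
We have $M^\circ(0)=0$ and $M^\circ(a+1)=M^\circ_{(-1,a)}$, and by \eqref{levy},
\begin{equation}\label{Mrec}
\begin{gathered}
M^\circ_v=(1-p_v)M^\circ(a)+p_vM^\circ_{v'}+\sum_{j=0}^Jf_{v,j}+\kappa s_vg_v,\qquad\text{where}\\
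f_{v,j}:=(1-p_v)F_j(a)+\1_{\{j>l\}}\,p_vF_j(\tau_{v'})-\1_{\{j\ge l\}}F_j(\tau_v).
\end{gathered}
\end{equation}

A \emph{frame} is a pair $\phi=(j,b)$ with $0\le j\le J$ and $b\in\{0,\dots,n-1\}\cap2^j\Z$. Its \emph{window} is $\{b-L_j,\dots,b-1\}$, where $L_j:=33\cdot2^j$. It \emph{serves} the vertices born in $[b,b+2^j)$. Each vertex is served by one frame of each scale $j$, and a frame of scale $j$ serves at most $2^{(j-l)^+}$ vertices of level $l$.

\begin{lem}\label{lem-coef}
If $(j,b)$ serves $v=(l,a)$, then $f_{v,j}=\sum_sc_{v,j}(s)U_s$, where $s$ runs over the window, $\sum_sc_{v,j}(s)=0$, and
\[
|c_{v,j}(s)|\le C2^{-j(\frac12+H)}4^{-(j-l)^+}.
\]
\end{lem}

\begin{proof}
The arguments of $F_j$ which occur in $f_{v,j}$ lie in $[a,a+2^{j+1}]\subset[b,b+3\cdot2^j]$. Thus \eqref{lambda} gives the support, the vanishing sum, and the bound for $j\le l$. For $j>l$ we use $\tau_v=(1-p_v)a+p_v\tau_{v'}$. It shows that $c_{v,j}(s)$ is an error of linear interpolation of $\lambda_j(\cdot-s)$ on an interval of length at most $2^{l+2}$. Hence $|c_{v,j}(s)|\le C4^l\sup|\lambda_j''|$.
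\end{proof}

For a frame $\phi=(j,b)$ and $s$ in its window, put
\[
R_\phi:=\lfloor2^{-jH}U_{b-L_j}\rfloor,\qquad z_s:=2^{-jH}U_s-R_\phi .
\]
Then $f_{v,j}=2^{jH}\sum_sc_{v,j}(s)z_s$. Registers need bounded inputs, so we sort the $z_s$ by size: the \emph{class} of $z_s$ is the least integer $m\ge0$ with $|z_s|\le2^m$. We attach two kinds of registers to a vertex $v=(l,a)$.

\medskip
\noindent\emph{Memory registers.} For each frame $(j,b)$ serving $v$ and each $m\ge0$, there is a register $e=(v,j,m)$ of length $L_j$. Its weight and its inputs, indexed by the window, are
\[
\sigma_e:=\frac{\kappa2^{l/2}}{4(1+|j-l|)(1+m)},\qquad
u_s:=\sigma_e^{-1}L_j2^{jH}c_{v,j}(s)\,z_s\,\1_{\{z_s\text{ has class }m\}} .
\]
By Lemma \ref{lem-coef}, we may give it the range
\[
\theta_e:=C(1+m)2^m(1+|j-l|)\,2^{(j-l)/2}4^{-(j-l)^+}.
\]

\noindent\emph{The parent register.} If $v$ is not the root, there is one more register $e$, of length $1$, weight $\sigma_e:=\frac12\kappa2^{l/2}$ and range $\theta_e:=2/\kappa$.

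\medskip
The construction rests on two properties of these choices. First, the noise of the registers fits into that of the vertex:
\begin{equation}\label{budget}
\sum_{e\text{ attached to }v}\sigma_e^2\le\kappa^22^l\Big[\frac14+\frac1{16}\Big(\frac{\pi^2}3-1\Big)\frac{\pi^2}6\Big]\le\kappa^22^{l-1}\le\kappa^2s_v^2 .
\end{equation}
Second, the ranges are summable over a frame $(j,b)$. With $q=j-l$, we have for every $\bar m$
\begin{equation}\label{ranges}
\sum_{v\text{ served}}\ \sum_{0\le m\le\bar m}\theta_{(v,j,m)}^{3/4}
\le C2^{\bar m}\Big[\sum_{q\ge0}(1+q)2^{q}2^{-9q/8}+\sum_{q<0}(1+|q|)2^{3q/8}\Big]\le C2^{\bar m}.
\end{equation}

\subsection{The algorithm}

The algorithm runs in rounds $k=0,\dots,n-1$. Each fractional component has its own vertices, frames and registers. A frame $(j,b)$ is \emph{open} in the rounds $b-L_j\le k<b+2^j$, so at most $34$ frames of each scale are open in any round. The memory consists of:
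\begin{itemize}
\item a bounded number of \emph{working numbers}: $U_k,\dots,U_{k-15}$, a vector $Y_k$, a number $M(k)$ for each fractional component, the quantities currently being computed, and loop counters;
\item the integers $R_\phi$ and $m_\phi$ for each open frame $\phi$;
\item an integer $A_v$ for each vertex which has not been treated but whose parent has;
\item the contents of the registers which have been created and not yet read.
\end{itemize}
Initially $U$, $Y$ and $M$ are zero and there are no registers. When a frame opens, we compute $R_\phi$ and set $m_\phi:=-1$; the frames open in round $0$ have $R_\phi=0$.

Put $\delta:=n^{-3}$. The symbol $\doteq$ means that a sum of $r$ terms is evaluated by rounding each term to $(\delta/r)\Z$, adding the terms one at a time, and rounding the result to $\delta\Z$. The error is at most $\delta$ in each coordinate.

Round $k$ has three steps. The first two are carried out for each fractional component in turn.

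\medskip
\emph{Step 1.} Consider each frame $\phi=(j,b)$ whose window contains $k$. If the class of $z_k$ exceeds $m_\phi$, raise $m_\phi$ to this class. Create those registers $(v,j,m)$, with $v$ served by $\phi$ and $m\le m_\phi$, which do not yet exist, and feed them zeros for the earlier points of the window. Then feed each register of the frame its input $u_k$.

\medskip
\emph{Step 2.} Treat the vertices $v=(l,k)$ by decreasing level. Let $\cE_v$ be the set of existing registers attached to $v$; all of them have received their last input. Read their outputs $O_e$, draw a fresh standard normal $g'_v$, and compute
\begin{equation}\label{alg}
M_v\doteq(1-p_v)M(k)+p_v2^{l/2}A_v+\sum_{e\in\cE_v}\sigma_eO_e+\sigma'_vg'_v,\qquad
(\sigma'_v)^2:=\kappa^2s_v^2-\sum_{e\in\cE_v}\sigma_e^2 .
\end{equation}
This is well defined by \eqref{budget}. Erase $A_v$ and these registers. For each child $w$ of $v$, store $A_w:=\lfloor2^{-(l-1)/2}M_v\rfloor$, create the parent register $e$ of $w$, and feed it
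\[
\sigma_e^{-1}p_w\big(M_v-2^{(l-1)/2}A_w\big)\in[0,2/\kappa].
\]
Then forget $M_v$, except that $M(k+1):=M_{(-1,k)}$ is kept.

\medskip
\emph{Step 3.} Draw $\xi_{k+1}$, one coordinate at a time. With $\tilde V_r$ denoting the columns of $\tilde V$, compute
\[
Y_{k+1}\doteq Y_k+\sqrt h\,V_0(\bar X_k)+\sum_{r=1}^{d_1}\tilde V_r(\bar X_k)\xi^r_{k+1}.
\]
For $i\notin\cI$ put $U^i_{k+1}:=Y^i_{k+1}$. In each fractional component put
\begin{equation}\label{Ustep}
U_{k+1}\doteq U_k+Y_{k+1}+M(k+1)-\sum_{u=1}^{15}(\chi\Lambda)(u)\Delta U_{k+1-u}.
\end{equation}

An \emph{elementary move} creates one register, feeds it one input, adds one term to a sum, or performs deterministic bookkeeping. The memory evolves as a Markov chain under elementary moves.

\subsection{The law of the output}

\begin{prop}\label{prop-law}
For large $n$, the sequence $(U_k)$ produced by the algorithm is a scheme. More precisely, there are i.i.d.\ standard normal variables $(g_v)$ such that, with $W$ and $M^\circ$ as in \eqref{levy} and \eqref{Mcirc}, each fractional component satisfies
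\begin{equation}\label{Merr}
\eta_k=W(k)-W(k-1),\qquad|M_v-M^\circ_v|\le3n\delta .
\end{equation}
\end{prop}

\begin{proof}
Give every register an independent seed, which determines its depth and all its internal random choices. Its output is then a function of its seed and its inputs. Call the outputs $O_e$ and the variables $g'_v$, $\xi^r_k$ the \emph{draws}. A register influences nothing else until it is read. Hence the identity of the next register to be read, and all its inputs, are functions of the earlier draws, and given these draws its seed still has its original law. By Proposition \ref{prop-register}, $O_e-\bar u_e$ is standard normal and independent of the earlier draws, where $\bar u_e$ is the average input of $e$.

The set $\cE_v$ is determined by the draws made before $v$ is treated. Therefore
\[
g_v:=\frac1{\kappa s_v}\Big[\sum_{e\in\cE_v}\sigma_e(O_e-\bar u_e)+\sigma'_vg'_v\Big]
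\]
is standard normal and independent of those draws. It follows that the variables $g_v$ and $\xi^r_{k'}$ produced from round $k$ onwards are i.i.d.\ and independent of the draws of the earlier rounds.

Define $\eta$ by \eqref{Merr}. Its nonfractional coordinates play no role and are chosen independently of everything else. Let $\cG_k$ be generated by $\eta$, all the $g_v$, and the draws of the rounds before $k$. Then $U$ is adapted. By the previous paragraph and Lemma \ref{lem-levy}, $\xi$ and $\eta$ are as required in Definition \ref{def-scheme}.

The zeros fed to a memory register at its creation are its true inputs, and a memory register which is never created has only zero inputs. Indeed, for $s\ge0$ the class of $z_s$ is at most the value of $m_\phi$ after round $s$, while $z_s=0$ for $s<0$. Hence
\[
p_v2^{l/2}A_v+\sum_{e\in\cE_v}\sigma_e\bar u_e=p_vM_{v'}+\sum_{j=0}^Jf_{v,j}.
\]
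Thus $M$ satisfies the recursion \eqref{Mrec} up to an error $\delta$ at each vertex. The recursion takes convex combinations of earlier values, so the errors at most add up. This proves \eqref{Merr}.

Finally, \eqref{Ustep}, \eqref{Merr}, \eqref{Mcirc} and \eqref{split} give
\[
\Big|\sum_{s=1}^k\Lambda(k-s)\Delta U_s-\sum_{r=1}^k\zeta_r\Big|\le5n\delta .
\]
By \eqref{invert} and \eqref{beta}, equation \eqref{scheme} holds with $|e_k|\le10n\delta\sum_{u<n}\beta_u\le Cn^{-1/2}\le1$. For $i\notin\cI$ we have $\beta^i_u=1$ for $u\ge0$, and $|e^i_k|\le n\delta$.
\end{proof}

\subsection{The number of states}

Define the \emph{load} of a memory state in round $k$ as the sum, over the fractional components, of
\[
\cA:=\sum_{\phi=(j,b)\text{ open}}\Big(2^{m_\phi}+\big|R_\phi-2^{-jH}U_k\big|\Big)+\sum_{v=(l,a):\ A_v\text{ stored}}\big|A_v-2^{-l/2}M(k)\big| .
\]
If $A_v$ is stored during round $k$, then the parent of $v$ is $v_{l+1}(k)$. So both sums have at most $C\log n$ terms.

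Fix constants $C_1,C_2$. A state is \emph{admissible} if its load is at most $C_1\log n$, the total cost of its registers is at most $C_2\log n$, and its working numbers are at most $n^3$ in absolute value.

Consider a round $k$ and a vector $\mathbf m=(m_\phi)$ of integers $m_\phi\ge-1$, indexed by the open frames, with $\sum_\phi2^{m_\phi}\le C_1\log n$. Let $\cE(k,\mathbf m)$ consist of the memory registers of these frames with $m\le m_\phi$, and of the parent registers of the children of the $v_l(k)$. This deterministic set contains all the registers present in a state with these values of $k$ and $\mathbf m$. By \eqref{ranges},
\begin{equation}\label{sumtheta}
\sum_{e\in\cE(k,\mathbf m)}\theta_e^{3/4}\le C(1+C_1)\log n .
\end{equation}
We shall also use that, for $y^0\in\R^r$,
\begin{equation}\label{ball}
\#\{y\in\Z^r:|y-y^0|_1\le R\}\le e^R\sum_{y\in\Z^r}e^{-|y-y^0|_1}\le4^re^R .
\end{equation}
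In particular, there are at most $n^{C(1+C_1)}$ pairs $(k,\mathbf m)$.

\begin{lem}\label{lem-stay}
One can choose $C_1,C_2$, with the same dependence as $C$, such that for large $n$ all states visited by the algorithm are admissible with probability at least $1-Cn^{-2}$.
\end{lem}

\begin{proof}
\emph{The load.} The window of a frame of scale $j$ which is open in round $k$ starts after $k-34\cdot2^j$. Thus $|z_s|\le1+2o_j(k)$ for its points $s\le k$, and
\[
2^{m_\phi}\le2+4o_j(k),\qquad|R_\phi-2^{-jH}U_k|\le1+o_j(k).
\]
Now let $v=v_l(k)$ with $l\ge0$, so that $0<\tau_v-k\le2^{l+1}$. By \eqref{lambda} we may replace $U_s$ by $U_s-U_k$ in $F_j$, and we obtain
\[
|F_j(k)|\le C2^{j/2}o_j(k),\qquad|F_j(\tau_v)-F_j(k)|\le C2^{l-j/2}o_j(k)\quad\text{for }j\ge l .
\]
Using the first bound for $j<l$, we deduce from \eqref{Mcirc} that
\[
2^{-l/2}|M^\circ_v-M^\circ(k)|\le\kappa2^{-l/2}|W_v-W(k)|+C\sum_{j=0}^J2^{-|j-l|/2}o_j(k).
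\]
By Lemma \ref{lem-levy}, $|W_{v_l(k)}-W(k)|\le\sum_{l'=-1}^l2^{(l'+1)/2}|\gamma_{l'}|$, where $\gamma_{-1},\dots,\gamma_J$ are i.i.d.\ standard normal variables depending on $k$. Summing over $l$ and using \eqref{Merr}, we find that, throughout round $k$,
\[
\cA\le C\Big(\log n+\sum_{j=0}^Jo_j(k)+\sum_{l=-1}^J|\gamma_l|\Big).
\]
Since $\E\exp(\sum_l|\gamma_l|)\le n^C$, the last sum exceeds $C\log n$ with probability at most $n^{-3}$. A union bound over $k$ and Propositions \ref{prop-osc} and \ref{prop-law} now provide $C_1$.

\emph{The registers.} The cost $\ell_e$ of a register is a function of its seed, and the seeds are independent. By \eqref{cost} and \eqref{sumtheta}, for each fixed $(k,\mathbf m)$,
\[
\P\Big(\sum_{e\in\cE(k,\mathbf m)}\ell_e>C_2\log n\Big)\le n^{C(1+C_1)-C_2/10}.
\]
A union bound over $(k,\mathbf m)$ provides $C_2$.

\emph{The working numbers.} By Proposition \ref{prop-conv}, all moments of $\|\bar X\|$ are bounded in $n$. Given $\cE_v$, the terms $\sigma_e(O_e-\bar u_e)$ and $\sigma'_vg'_v$ are independent centered normal variables of total variance at most $2\kappa^2n$. By the Markov, Burkholder and Doob inequalities, the following therefore holds outside an event of probability $n^{-2}$: all $U_k$, $Y_k$, $W_v$, all partial sums of these noise terms, and all terms in the formula for $Y_{k+1}$ are bounded by $n^{5/4}$. In that case $|F_j|$ and $2^{jH}\sum_s|c_{v,j}(s)z_s|$ are at most $Cn^{7/4}$. Hence all $M_v$ and all partial sums in Steps 2 and 3 are at most $Cn^{7/4}\log n\le n^3$. The loop counters are at most $n^3$ when the load is at most $C_1\log n$.
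\end{proof}

\begin{lem}\label{lem-count}
There are at most $n^C$ admissible states.
\end{lem}

\begin{proof}
In an admissible state, a sum being evaluated has at most $C\log n$ terms. So the working numbers, which include the position in the algorithm, take at most $n^C$ values. Given these, \eqref{ball} leaves at most $n^C$ choices for the integers $m_\phi$, $R_\phi$, $A_v$. These data determine which registers are present. By \eqref{cost} and \eqref{sumtheta}, the number of their joint contents of total cost at most $C_2\log n$ is at most
\[
n^{C_2}\prod_e\sum_{\text{contents of }e}e^{-\ell}\le n^{C_2}\exp\Big(\sum_e\theta_e^{3/4}\Big)\le n^C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Send the algorithm to an absorbing state $\dagger$ as soon as its state is not admissible. Let $\Xi_k$ be the state at the start of round $k$, and let $\Xi_n$ be the final value $U_n$ or $\dagger$. Label a node by its value $\bar X_k$, label $\dagger$ by $x$, and let $\hat X$ interpolate the labels linearly. By Lemma \ref{lem-count}, this is a lattice of size at most $n^C$.

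Couple it with the unstopped algorithm. Then $\hat X=\bar X$ outside an event of probability $Cn^{-2}$, by Lemma \ref{lem-stay}, and always $\|\hat X-\bar X\|\le2\|\bar X\|$. Propositions \ref{prop-law} and \ref{prop-conv} give
\[
\E\|X-\hat X\|^2\le C_0n^{-H_*}+C\big(\E\|\bar X\|^4\big)^{1/2}n^{-1}\le C_0n^{-H_*}.
\]

It remains to compute the lattice. An elementary move changes a bounded number of entries of the memory, each of which has at most $n^C$ admissible values. Its possible outcomes can thus be listed, and their admissibility checked, in $n^C$ operations. The probability of an outcome is a difference $\mu_i-\mu_{i-1}$, a trinomial probability, or the integral over an interval of a normal density or of a normalized $q_D$. Since $2^D\le n^C$ in admissible states, each of these is computed in $n^C$ operations, by \eqref{qi}. The remaining mass goes to $\dagger$. A round has at most $n^C$ moves. Listing the reachable states move by move, and multiplying the transition matrices within each round, takes $n^C$ operations.
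\end{proof}

\section{A fractional stochastic volatility model}\label{sect-model}

In this section $X$ is given by \eqref{gauss}, and we write $H=H_1\ne\frac12$, $K=K_1$ and $B=B^1$.

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
We have $VV^\top\ge(1-\rho^2)P$, so the upper bounds follow from Theorem \ref{thm-main} and Proposition \ref{prop-quasi}. In a lattice of size $N$, the variable $\hat X^1_T$ takes at most $N^2$ values, while $X^1_T$ has a bounded density. Hence $N(\e)^2\ge1/(C_0\e)$.

It remains to consider a lattice with $\E\|X-\hat X\|\le\e$ when either $|\rho|=1$ or the coupling is adapted. Choose a grid time $t=t_k\in[T/3,2T/3]$, and extend $B$ and $X^1$ to $[0,\infty)$. With the forward curve $\Theta$ of \cite{VZ}, put
\[
\Theta^s_t:=\int_0^tK(s-r)\,dB_r,\qquad
Z_a:=\int_0^\infty ae^{-au}\big(\Theta^{t+u}_t-\Theta^t_t\big)\,du,\qquad a\ge1 .
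\]

\emph{Step 1.} We claim that there are functions $z_a$ on $E_k$ such that
\begin{equation}\label{quant}
\E|Z_a-z_a(\Xi_k)|\le C_0\big(\sqrt a\,\e+e^{-aT/4}\big).
\end{equation}
Let $I_a(\omega):=\int_0^{T/3}ae^{-au}(\omega_{t+u}-\omega_t)\,du$, which is $2$-Lipschitz in $\omega$. In the adapted case, $\E[I_a(X^1)|\cF_t]$ differs from $Z_a$ by at most $C_0e^{-aT/4}$ in $L^1$, and $\E[I_a(\hat X^1)|\cF_t]$ is a function of $\Xi_k$. This gives \eqref{quant}.

Now let $|\rho|=1$, so that $B=\rho X^2$. We have $X^1_{t+u}=\Theta_t^{t+u}+\int_0^uK(u-r)\,dB_{t+r}$, and the Laplace transform of $K$ is $a^{-H-1/2}$. Hence the functional of the future
\[
\Phi^+(X):=I_a(X^1)-a^{\frac12-H}I_a(\rho X^2)
\]
satisfies $\E|\Phi^+(X)-Z_a|\le C_0e^{-aT/4}$. On the other hand,
\[
Z_a=\int_0^t\tilde K(t-r)\,dB_r-X^1_t,\qquad\tilde K(s):=\int_0^\infty ae^{-au}K(s+u)\,du .
\]
The function $\tilde K$ is monotone and bounded by $C_0\sqrt a$ on $[0,T]$. Integrating by parts, we get $Z_a=\Phi^-(X)$ for a functional $\Phi^-$ of the path on $[0,t]$. Both $\Phi^\pm$ are $C_0\sqrt a$-Lipschitz. By the Markov property,
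\[
z_a(\Xi_k):=\E\big[\Phi^+(\hat X)\,\big|\,\Xi_0,\dots,\Xi_k\big]
\]
depends only on $\Xi_k$. Since $\Phi^-(\hat X)$ is a function of $\Xi_0,\dots,\Xi_k$, Jensen's inequality gives
\[
\E|\Phi^-(\hat X)-z_a(\Xi_k)|\le\E|\Phi^-(\hat X)-\Phi^+(\hat X)|\le C_0\big(\sqrt a\,\e+e^{-aT/4}\big),
\]
and \eqref{quant} follows.

\emph{Step 2.} Let $q$ be a large integer, $m:=q^2$, and $a_i:=e^{q+i/q}\in[e^q,e^{2q}]$ for $1\le i\le m$. We claim that the Gaussian vector $Z=(Z_{a_i})_{i\le m}$ has a density bounded by $e^{C_0q^3}$.

Since $H\ne\frac12$, we have $K'(s)=c_H\int_0^\infty e^{-\lambda s}\lambda^{1/2-H}d\lambda$ with $c_H\ne0$. Therefore
\[
Z_a=\int_0^tg_a(t-r)\,dB_r,\qquad
g_a(s)=\int_0^\infty e^{-au}K'(s+u)\,du=c_H\int_0^\infty\frac{e^{-\lambda s}}{a+\lambda}\lambda^{\frac12-H}d\lambda .
\]
Put $Z'_j:=\int_0^te^{-a_j(t-r)}dB_r$. As $|g_a|\le C_0$ on $[T/3,\infty)$,
\begin{equation}\label{cov}
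\E[Z_{a_i}Z'_j]=c_H\Sigma_{ij}+O\big(\exp(-e^qT/3)\big),\qquad
\Sigma_{ij}:=\int_0^\infty\frac{\lambda^{1/2-H}\,d\lambda}{(a_i+\lambda)(a_j+\lambda)}\le C_0 .
\end{equation}
The identities of Andr\'eief and Cauchy give
\[
\det\Sigma=\int_{0<\lambda_1<\dots<\lambda_m}
\prod_{i<j}\Big[\frac{(a_j-a_i)(\lambda_j-\lambda_i)}{(a_j+\lambda_i)(\lambda_j+a_i)}\Big]^2
\prod_{i=1}^m\frac{\lambda_i^{1/2-H}\,d\lambda_i}{(a_i+\lambda_i)^2}.
\]
Restrict the integral to $\lambda_i\in[a_i,a_ie^{1/(2q)}]$. For $i<j$, the ratio of either of $a_i,\lambda_i$ to either of $a_j,\lambda_j$ is then at most $e^{-(j-i)/(2q)}$. So the bracket is at least $\tanh^2\frac{j-i}{4q}$. Moreover,
\[
\sum_{r\ge1}-\log\tanh\frac r{4q}\le4q\int_0^\infty-\log\tanh y\,dy\le C_0q .
\]
Each factor of the second product has integral at least $e^{-C_0q}$. Thus $\det\Sigma\ge e^{-C_0q^3}$. The error in \eqref{cov} changes the determinant by at most $m!\,C_0^m\exp(-e^qT/3)$, which is negligible. Hence $|\det{\rm Cov}(Z,Z')|\ge e^{-C_0q^3}$. By the Cauchy-Schwarz inequality for Gram determinants,
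\[
\big(\det{\rm Cov}(Z,Z')\big)^2\le\det{\rm Cov}(Z)\,\det{\rm Cov}(Z').
\]
The last factor is at most $1$ by Hadamard's inequality. So $\det{\rm Cov}(Z)\ge e^{-C_0q^3}$, which proves the claim.

\emph{Step 3.} Take $q=\lfloor c\log(1/\e)\rfloor$ with $0<c\le\frac14$. For small $\e$, \eqref{quant} gives
\[
\E\max_{i\le m}|Z_{a_i}-z_{a_i}(\Xi_k)|\le C_0q^2\big(e^q\e+\exp(-e^qT/4)\big)\le\tfrac14\sqrt\e .
\]
With probability at least $\frac12$, the vector $Z$ thus lies in one of $|E_k|$ fixed cubes of side $\sqrt\e$. By Step 2, $\frac12\le|E_k|\,e^{C_0q^3}\e^{q^2/2}$. If $c\le1/(4C_0)$, this yields $\log(2|E_k|)\ge\frac14q^2\log(1/\e)$, as required.
\end{proof}

\subsection{Two examples}

\begin{eg}[The rough Bergomi model]
Let $|\rho|<1$. In the model of \cite{BFG} with flat forward variance, the log price is
\[
L_t=\int_0^tf(r,X^1_r)\,dX^2_r-\frac12\int_0^tf(r,X^1_r)^2\,dr,\qquad f(r,y)=\sigma_0e^{\nu y-\nu^2\E|X^1_r|^2}.
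\]
Although $f$ is not Lipschitz, $(X^1,L)$ has lattices of polynomial size. Let $m$ be a power of $2$. Let $\Phi_m(X)$ be the piecewise linear path obtained from left point Riemann sums with $m$ steps, with $f$ replaced by $\min(f,m)$. The Burkholder inequality and lognormal moment bounds give $\E\|\Phi_m(X)-L\|\le C_0m^{-H_*/2}$. Also,
\[
\|\Phi_m(\omega)-\Phi_m(\omega')\|\le C_0m^2(1+\|\omega\|)\,\|\omega-\omega'\| .
\]
Choose $m\asymp\e^{-2/H_*}$. Take the lattice of Theorem \ref{thm-main} for $X$ with $L^2$ error $\e m^{-2}$, observe it at the times $kT/m$, and adjoin the running Riemann sum rounded to $(\e/m)\Z$. The result has error $C_0\e$, and its size and cost are polynomial in $1/\e$.
\end{eg}

\begin{eg}[Fractional Brownian motion]
By the Mandelbrot-Van Ness formula, a multiple of a fractional Brownian motion can be written as
\[
B^H_t=X^1_t+\int_{-\infty}^0\big[K(t-r)-K(-r)\big]\,dB_r .
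\]
The last term has an integrable Lipschitz constant on $[1,2]$. For $\vartheta=2^{-j}$, the process $\vartheta^{-H}(B^H_{1+\vartheta t}-B^H_1)$, $t\in[0,1]$, has the law of $B^H$. Replacing $B^H$ by $X^1$ in this expression costs $C_0\vartheta^{1-H}$. Choose $\vartheta\asymp\e^{1/(1-H)}$, take the lattice for $X^1$ on $[0,2]$ with error $\vartheta$, and adjoin the value at time $1$ to its nodes. This gives a lattice of polynomial size and error $C_0\e$ for fractional Brownian motion on $[0,1]$.
\end{eg}

\subsection{Some concluding remarks}

Theorem \ref{thm-main} is a complexity result. The exponent $p$ given by the proof is large, and grows as $\kappa$ or $H_*$ decreases. We have not implemented the construction and do not claim that it competes with simulation at practical accuracies. The optimal exponent is open. Square root coefficients, as in the rough Heston model, satisfy neither (H0) nor (HE).

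The nodes of our lattice contain information about the future of the reserved noise $\eta$. This is harmless for expectations of path functionals. It does mean that backward induction on the lattice need not give the value of an optimal stopping problem for $X$, and Theorem \ref{thm-sharp} shows that adaptedness cannot be restored at polynomial size. Finally, the lower bounds concern the law of the whole path. They do not exclude faster methods for a single payoff.

\section{Appendix}

We use the following form of Gronwall's lemma. If $\gamma>0$ and
\begin{equation}\label{gronwall}
0\le y_k\le A+C_0\sum_{r<k}h\,\big((k-r)h\big)^{\gamma-1}y_r,\qquad k\le n,
\end{equation}
then $y_k\le C_0A$ with another constant. Indeed, H\"older's inequality gives $y_k^s\le C_0A^s+C_0h\sum_{r<k}y_r^s$ for a large $s$.

\begin{proof}[Proof of Lemma \ref{lem-split}]
For $\iota>0$ let $S:=(VV^\top-\kappa^2P+\iota I)^{1/2}$. It is locally Lipschitz, and $VV^\top\le2S^2$ by (HE). Differentiating along a line gives, almost everywhere, $S\dot S+\dot SS=\dot VV^\top+V\dot V^\top$. In an orthonormal eigenbasis $(e_i)$ of $S$, with eigenvalues $s_i$, we have $|V^\top e_i|\le\sqrt2s_i$. Thus $(s_i+s_j)|\dot S_{ij}|\le\sqrt2(s_i+s_j)|\dot V|$. So $S$ is Lipschitz uniformly in $\iota$, and we let $\iota\to0$.

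The martingale $\int V(X)\,dB$ has bracket $\int(\tilde V\tilde V^\top+\kappa^2P)(X)\,dt$. On an extension of the probability space it can therefore be represented as the integral of $(\tilde V(X),\kappa P)$ against a $2d_1$-dimensional Brownian motion. Hence $X$ solves the modified equation. That equation has Lipschitz coefficients, so its solution is unique in law.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-conv}]
Put $K^h_i(u):=h^{H_i-1/2}\beta^i_{\lfloor u/h\rfloor}$. By \eqref{beta},
\[
\int_0^T|K_i^h-K_i|^2\,du\le Ch^{2H_i}\Big(1+\sum_{k\ge1}k^{2H_i-3}\Big)\le Ch^{2H_i}.
\]
With $\check X_r:=\bar X_{\lfloor r/h\rfloor}$, equation \eqref{scheme} gives
\begin{align*}
X^i_{t_k}-\bar X^i_k={}&\int_0^{t_k}(K_i-K^h_i)(t_k-r)\big[V_0(X_r)\,dr+\tilde V(X_r)\,dB_r+\kappa P\,dB'_r\big]^i-h^{H_i}e^i_k\\
&+\int_0^{t_k}K^h_i(t_k-r)\big[(V_0(X_r)-V_0(\check X_r))\,dr+(\tilde V(X_r)-\tilde V(\check X_r))\,dB_r\big]^i .
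\end{align*}
The first line has $L^q$ norm at most $C_0h^{H_*}$, by the Burkholder inequality in the filtration of $(B,B')$. For the second line we use the filtration generated at time $r$ by $\cG_{\lfloor r/h\rfloor}$, the whole of $B'$, and $B$ up to time $r$. In this filtration $B$ is a Brownian motion, and $X$ and $\check X$ are adapted.

Let $y_k$ be the squared $L^q$ norm of $X_{t_k}-\bar X_k$, which is finite by induction. By the Burkholder and Minkowski inequalities and the $\frac34H_*$-H\"older continuity of $X$, it satisfies \eqref{gronwall} with $\gamma=2H_*$ and $A=C_0h^{3H_*/2}$. Hence $\max_k|X_{t_k}-\bar X_k|$ has $L^q$ norm at most $C_0n^{1/q-3H_*/4}$. We may assume $q\ge4/H_*$. The H\"older continuity of $X$ controls the error between the grid points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-osc}]
In a fractional component write $U=U'+U''+e$. Here $U'$ is the convolution of $\beta$ with the noise $\zeta'_r:=\tilde V^i(\bar X_{r-1})\xi_r+\kappa\eta^i_r$, and $U''$ is its convolution with the drift. Since $\sum_jo_j(k)$ is a seminorm in $U$, we treat the three terms separately. The term $e$ contributes at most $\sum_j2\cdot2^{-jH}\le C$.

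\emph{The noise.} The row $\tilde V^i$ is bounded by $\sup|PV|$. We separate the two parts of $\zeta'$ by the Cauchy-Schwarz inequality and condition successively in the first. This gives
\begin{equation}\label{subg}
\E\,e^{\langle c,\zeta'\rangle}\le e^{C|c|^2},\qquad c\in\R^n .
\end{equation}
For a dyadic interval $I=(s,s+2^l]$ with $l\ge0$, we have $2^{-lH}(U'_{s+2^l}-U'_s)=\langle\psi_I,\zeta'\rangle$, where
\[
\psi_I(r):=2^{-lH}\big(\beta_{s+2^l-r}-\beta_{s-r}\big),\qquad1\le r\le n.
\]
By \eqref{beta}, $|\psi_I|\le C$ and, for every $r_0$,
\[
\sum_{|r-s|>w}\psi_I(r)^2\le C\Big(\frac{2^l}w\Big)^{2-2H}\ \ (w\ge2^l),\qquad
\sum_{|r-r_0|\le w}\psi_I(r)^2\le C\Big(\frac w{2^l}\Big)^{\min(2H,1)}\ \ (1\le w\le2^l).
\]
Let $I'$ be any dyadic interval of length $2^{l'}\ge2^l$. Split the scalar product at $|r-s|=2^{(l+l')/2}$, and apply the first bound to $I$ and the second to $I'$. We get $|\langle\psi_I,\psi_{I'}\rangle|\le C2^{-(l'-l)/C}$. Consequently, a signed sum of at most $J+1$ vectors $\psi_I$ with distinct lengths $|I|$ has squared norm at most $C(J+1)$.

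An integer interval $(s,k]$ of length at most $34\cdot2^j$ is a disjoint union of dyadic intervals of lengths $2^{j-q}$, $0\le q\le j$, with at most $34$ of each length. Hence $U'$ contributes to $\sum_jo_j(k)$ at most
\[
34\sum_{q=0}^J2^{-qH}Q_q,\qquad Q_q:=\sum_{j=q}^J\max_I|\langle\psi_I,\zeta'\rangle|,
\]
where the maximum runs over the at most $34\cdot2^q$ dyadic intervals of length $2^{j-q}$ in $(k-34\cdot2^j,k]$. Thus $Q_q$ is the maximum of at most $(68\cdot2^q)^{J+1}$ forms $\langle c,\zeta'\rangle$ with $|c|^2\le C(J+1)$. By \eqref{subg}, $\E\,e^{Q_q}\le n^{C(1+q)}$. So $Q_q\le C(1+q)\log n$ outside an event of probability $n^{-5}$. After a union bound over $q$ and $k$, the contribution of $U'$ is at most $C\log n$ for all $k$, with probability at least $1-n^{-3}$.

\emph{The drift.} The sequence $(\beta_u)_{u\ge0}$ is monotone. By \eqref{beta}, for $s<k$ the sum $\sum_{r=1}^n|\beta_{k-r}-\beta_{s-r}|$ is at most $C(k-s)^{H+1/2}$ if $H<\frac12$, and at most $C(k-s)n^{H-1/2}$ if $H>\frac12$. So $U''$ contributes at most
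\[
C_0\max_r|PV_0(\bar X_r)|\sum_{j=0}^J(2^j/n)^{\min(\frac12,1-H)}\le C_0\big(1+\max_r|P\bar X_r|\big).
\]
By \eqref{subg}, with probability at least $1-n^{-3}$ we have $\max_rh^H|U'_r|\le C_0\sqrt{\log n}$ in all fractional components. On this event, by (HE), $y_k=|P\bar X_k|$ satisfies \eqref{gronwall} with $\gamma=H_*+\frac12$ and $A=C_0\sqrt{\log n}$. The contribution of $U''$ is then at most $C_0\sqrt{\log n}$, which is less than $\log n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-quasi}]
In a fractional component put $\gamma:=H-\frac12$. The Beta integral gives
\[
\beta_u-\beta_{u-1}=\int_0^1y^{u-1}\mu(dy),\quad u\ge1,\qquad
\mu(dy):=\frac{\sin\pi\gamma}\pi\Big(\frac y{1-y}\Big)^\gamma dy .
\]
The first $C_0\log n$ of the intervals $[1-(2/3)^r,1-(2/3)^{r+1}]$, $r\ge0$, carry all but $n^{-4}$ of $|\mu|$. Each lies at twice its length from the unit circle, and $|y^{u-1}|\le1$ in the unit disc. By Cauchy's estimates, interpolation of $y^{u-1}$ at $m$ equidistant points of such an interval has error at most $2^{-m}$, for all $u$. The Lagrange polynomials are bounded by $C_0^m$. Taking $m=4J$, we obtain $R\le C_0\log^2n$ points $y_r\in[0,1]$ and weights $|w_r|\le n^{C_0}$ such that
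\[
\Big|\beta_u-\beta_{u-1}-\sum_{r=1}^Rw_ry_r^{u-1}\Big|\le C_0n^{-4},\qquad u\ge1 .
\]
For the other components take $R=0$.

Let $\kappa=0$, $\tilde V=V$, and let $\xi_k$ be the normalized increments of $B$. As long as $|\zeta_k|\le n$, compute in each component, starting from zero,
\[
U_k=U_{k-1}+\zeta_k+\sum_{r=1}^Rw_rS^r_{k-1},\qquad S^r_k=y_rS^r_{k-1}+\zeta_k,
\]
rounding to a grid of mesh $n^{-C_0}$. If the mesh is fine enough and $n$ is large, then \eqref{scheme} holds with $|e_k|\le1$. From the first time that $|\zeta_k|>n$, continue the scheme with $e_k=0$, and send the lattice to an absorbing node labelled $x$. By the moment bounds in Proposition \ref{prop-conv}, this happens with probability at most $C_0n^{-2}$.

The stopped chain $(U_k,S^1_k,\dots,S^R_k)$ is adapted and Markov for the filtration of $B$. It has $C_0\log^2n$ coordinates, each with at most $n^{C_0}$ values. As in the proof of Theorem \ref{thm-main}, its error is at most $C_0n^{-H_*/2}$. It remains to choose $n\asymp\e^{-2/H_*}$.
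\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AE} E. Abi Jaber and O. El Euch, Multifactor approximation of rough volatility models, {\it SIAM J. Financial Math.} 10 (2019).

\bibitem{ALP} E. Abi Jaber, M. Larsson and S. Pulido, Affine Volterra processes, {\it Ann. Appl. Probab.} 29 (2019).

\bibitem{AK} A. Alfonsi and A. Kebaier, Approximation of stochastic Volterra equations with kernels of completely monotone type, {\it Math. Comp.} 93 (2024).

\bibitem{AGKLS} F. Aurzada, F. Gao, T. K\"uhn, W. V. Li and Q.-M. Shao, Small deviations for a family of smooth Gaussian processes, arXiv:1009.5580.

\bibitem{BB} C. Bayer and S. Breneis, Markovian approximations of stochastic Volterra equations with the fractional kernel, {\it Quant. Finance} 23 (2023).

\bibitem{BFG} C. Bayer, P. Friz and J. Gatheral, Pricing under rough volatility, {\it Quant. Finance} 16 (2016).

\bibitem{BCR} G. Beylkin, R. Coifman and V. Rokhlin, Fast wavelet transforms and numerical algorithms I, {\it Comm. Pure Appl. Math.} 44 (1991).

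\bibitem{BJP} O. Bonesini, A. Jacquier and A. Pannier, Rough volatility, path-dependent PDEs and weak rates of convergence, arXiv:2304.03042.

\bibitem{CC} P. Carmona and L. Coutin, Fractional Brownian motion and the Markov property, {\it Electron. Commun. Probab.} 3 (1998).

\bibitem{CR} F. Comte and E. Renault, Long memory in continuous-time stochastic volatility models, {\it Math. Finance} 8 (1998).

\bibitem{COA} F. Cosentino, H. Oberhauser and A. Abate, Markov chain approximations to stochastic differential equations by recombination on lattice trees, arXiv:2111.03497.

\bibitem{CHPP} C. Cuchiero, P. P. Hager, J. Pachschw\"oll and L. Pelizzari, Stochastic Taylor expansions for Volterra equations and their geometry, arXiv:2611.33047.

\bibitem{DYJ} X. Dai, Q. Yin and D. Jin, Fundamental weak convergence theorem for stochastic Volterra integral equations and its applications, arXiv:2606.29458.

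\bibitem{FZ} Q. Feng and J. Zhang, Cubature method for stochastic Volterra integral equations, {\it SIAM J. Financial Math.} 14 (2023); arXiv:2110.12853.

\bibitem{FC} A. Franco-Rubio and J. I. Cirac, Gaussian matrix product states cannot efficiently describe critical systems, {\it Phys. Rev. B} 106 (2022).

\bibitem{FGW} M. Friesen, S. Gerhold and K. Wiedermann, Failure of the Markov property for stochastic Volterra equations, arXiv:2512.08926.

\bibitem{GLW} F. Gao, W. V. Li and J. A. Wellner, How many Laplace transforms of probability measures are there?, arXiv:1001.0200.

\bibitem{Gassiat} P. Gassiat, Weak error rates of numerical schemes for rough volatility, {\it SIAM J. Financial Math.} 14 (2023).

\bibitem{GJR} J. Gatheral, T. Jaisson and M. Rosenbaum, Volatility is rough, {\it Quant. Finance} 18 (2018).

\bibitem{HJMS} B. Horvath, A. Jacquier, A. Muguruza and A. S{\o}jmark, Functional central limit theorems for rough volatility, arXiv:1711.03078.

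\bibitem{Kalikow} S. Kalikow, Random Markov processes and uniform martingales, {\it Israel J. Math.} 71 (1990).

\bibitem{KO} M. S. Keane and G. L. O'Brien, A Bernoulli factory, {\it ACM Trans. Model. Comput. Simul.} 4 (1994).

\bibitem{LKPR} K. {\L}atuszy\'nski, I. Kosmidis, O. Papaspiliopoulos and G. O. Roberts, Simulating events of unknown probabilities via reverse time martingales, {\it Random Structures Algorithms} 38 (2011).

\bibitem{LE} C. T. Li and A. El Gamal, Distributed simulation of continuous random variables, {\it IEEE Trans. Inform. Theory} 63 (2017).

\bibitem{LL} C. Litterer and T. Lyons, High order recombination and an application to cubature on Wiener space, {\it Ann. Appl. Probab.} 22 (2012).

\bibitem{Lubich} C. Lubich, Discretized fractional calculus, {\it SIAM J. Math. Anal.} 17 (1986).

\bibitem{LV} T. Lyons and N. Victoir, Cubature on Wiener space, {\it Proc. R. Soc. Lond. A} 460 (2004).

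\bibitem{MYC} J. Ma, W. Yang and Z. Cui, Semimartingale and continuous-time Markov chain approximation for rough stochastic local volatility models, arXiv:2110.08320.

\bibitem{NP} \c{S}. Nacu and Y. Peres, Fast simulation of new coins from old, {\it Ann. Appl. Probab.} 15 (2005).

\bibitem{Sottinen} T. Sottinen, Fractional Brownian motion, random walks and binary market models, {\it Finance Stoch.} 5 (2001).

\bibitem{VC} F. Verstraete and J. I. Cirac, Matrix product states represent ground states faithfully, {\it Phys. Rev. B} 73 (2006).

\bibitem{VZ} F. Viens and J. Zhang, A martingale approach for fractional Brownian motions and related path dependent PDEs, {\it Ann. Appl. Probab.} 29 (2019).

\end{thebibliography}

\end{document}
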